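\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SI}{\mathbb{S}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
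\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Convex projective orbifolds with arbitrary radial ends]{The Ehresmann--Thurston--Weil principle for convex real projective orbifolds with arbitrary radial ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

A real projective structure on an $n$-orbifold is a geometric structure modelled on $\mathbb{RP}^n$ with the group $\PGL(n+1,\bR)$. It is properly convex when the orbifold is a quotient of a bounded convex domain of an affine patch. One expects holonomy to identify the properly convex structures with entire components of a space of representations. Following Choi \cite{Choi}, we call this the \emph{Ehresmann--Thurston--Weil principle}.

For closed orbifolds, openness is due to Koszul \cite{Kos}. Closedness is due to Benoist \cite{Ben}, after Choi--Goldman \cite{CG} and Kim \cite{Kim} in low dimensions. For open orbifolds the ends have to be constrained, as Thurston's Dehn surgery deformations show. The closest results known to us are the following.
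\begin{itemize}
\item Cooper, Long and Tillmann \cite{CLT} proved openness for generalized cusps. They also proved it for ends with strictly convex boundary whose developing images are assumed to deform continuously.
\item Cooper and Tillmann \cite{CT1,CT2} proved the principle when every end group is virtually $\bZ^{n-1}$, extending Marseglia \cite{Mar}.
\item Choi \cite[Theorem 11.0.8]{Choi} proved it for radial or totally geodesic ends that are generalized lens-shaped or horospherical. The first condition amounts to a uniform inequality between eigenvalues. He also assumes condition (NA), that distinct p-end groups have finite intersection.
\end{itemize}

The preface of \cite{Choi} proposes to drop the lens and eigenvalue conditions. It also proposes to include the NPNC ends, whose cross-sections are neither properly convex nor complete affine, and it suggests that convexity of the ends should by itself govern convexity of the orbifold. We carry out this program. Our main theorem allows every radial end and every end dual to a radial end. It places no condition on the eigenvalues, the shape or the isomorphism type of the fundamental group of an end, and it does not assume (NA). When the end groups are, for instance, nonelementary word-hyperbolic, the convex structures fill components of the space of \emph{all} representations whose end groups fix points or hyperplanes.

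The paper has three parts.
\begin{description}
\item[(Part 1)] We state the results and collect standard tools.
\item[(Part 2)] We study radial ends without classifying them, and we prove strong irreducibility. The main new ingredient is an eigenvalue estimate that holds for every radial end, with a constant depending only on $n$.
\item[(Part 3)] We prove openness and closedness, and then treat the cases with the simplest statements.
\end{description}

Several ideas are borrowed. The use of convex functions to prove openness is Koszul's, and patching such functions along the ends is the strategy of \cite{CLT} and \cite{Choi}. Conjugating a sequence to keep its domains from degenerating, and then appealing to irreducibility, is the strategy of \cite{CT1}. Further credits are given where they apply.

\part{Introduction}

\section{Main results}\label{s:main}

Let $n\ge2$, $V=\bR^{n+1}$ and $G=\SL_\pm(V)$. We write $\SI(\cdot)$ for the space of rays, and we lift all structures to $\SI^n=\SI(V)$. A \emph{cone} is a nonempty open convex cone not containing $0$. It is \emph{proper} if its closure contains no line. The dual of a proper cone $C$ is written $C^*$.

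\begin{hyp}\label{hyp}
The $n$-orbifold $\orb$ is strongly tame: it is the interior of a compact connected orbifold $\bar\orb$ with boundary components $\Sigma_1,\dots,\Sigma_e$, where $e\ge1$. The universal cover of $\bar\orb$ is a contractible manifold with contractible boundary components, and $\Gamma=\pi_1(\orb)$ is virtually torsion-free. Put $P_i=\pi_1(\Sigma_i)\subset\Gamma$. We assume the following.
\begin{itemize}
\item[(IE)] Each $P_i$ has infinite index in $\Gamma$.
\item[(NN)] $\Gamma$ has no infinite nilpotent normal subgroup.
\end{itemize}
Each end is assigned a type, $\cR$ or $\cT$. For type $\cR$ we put $V_i=V$ and $C_i=C$, and for type $\cT$ we put $V_i=V^*$ and $C_i=C^*$.
\end{hyp}

This hypothesis is in force throughout. Conditions (IE) and (NN) are also assumed in \cite{Choi}. The contractibility and torsion conditions hold as soon as $\orb$ has one properly convex structure with radial or totally geodesic ends.

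\begin{definition}\label{d:link}
Let a group $P$ act linearly on $V$, or on $V^*$, and fix the ray of a vector $v\ne0$. We state the definitions for $V$.
\begin{itemize}
\item If $C$ is an invariant proper cone with $v\in\partial C$, its image $D$ in $V/\bR v$ is the \emph{link} of $C$ at $v$. We call $C$ \emph{radial at $v$} if $P$ acts properly and cocompactly on $\SI(D)$.
\item An invariant cone $D\subset V/\bR v$ is \emph{admissible} if $P$ acts properly and cocompactly on $\SI(D)$, and $D$ is either proper or the link of some $P$-invariant proper cone.
\end{itemize}
\end{definition}

Admissibility concerns one end at a time, and it is necessary for that end to occur in a properly convex orbifold.

\begin{definition}\label{d:spaces}
We use three spaces.
\begin{itemize}
\item $\cF$ consists of the \emph{framed representations} $(\rho,v)$. Here $\rho\in\Hom(\Gamma,G)$, and $v=(v_i)$ with $v_i\in\SI(V_i)$ fixed by $\rho(P_i)$.
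\item $\cL$ consists of the triples $(\rho,v,D)$, where $(\rho,v)\in\cF$ and $D=(D_i)$ with $D_i\subset V_i/\bR v_i$ admissible for $\rho|P_i$.
\item A \emph{radial triple} $(\rho,v,C)$ consists of $(\rho,v)\in\cF$, with $\rho$ discrete and faithful, and an invariant proper cone $C$ such that each $C_i$ is radial at $v_i$ for $P_i$. The space $\cC$ consists of the radial triples for which there is a $\rho$-equivariant diffeomorphism $\tilde\orb\to\SI(C)$.
\end{itemize}
The cones $C$, and the preimages of the $D_i$ in $V_i$, are topologized by the Hausdorff distance between their closures in the sphere.
\end{definition}

The ends of type $\cR$ are the radial ends of \cite[Section 3.1]{Choi}; see Proposition \ref{p:tame} below. The ends of type $\cT$ are their duals. For such an end, $\overline{D_i}$ is dual to the face $\overline C\cap\ker v_i$. The end is totally geodesic when $D_i$ is proper, since that face then has codimension one. A horospherical end can be given either type. Thus $\cC/G$ is the deformation space of properly convex structures on $\orb$ with ends of the given types. We identify marked structures having the same holonomy and the same developing image, so markings are taken up to homotopy.

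\begin{theorem}\label{t:main}
Under Hypothesis \ref{hyp}, the following hold.
\begin{enumerate}
\item[(i)] The map $\hol:\cC\to\cF$, $(\rho,v,C)\mapsto(\rho,v)$, is a homeomorphism onto a closed subset. Every representation in its image is strongly irreducible.
\item[(ii)] The map $\cC\to\cL$ that also records the links is a homeomorphism onto an open and closed subset. In particular, its image is a union of components of $\cL$.
\end{enumerate}
\end{theorem}

These maps are $G$-equivariant, so the same statements hold modulo conjugation. In most situations the links need not be recorded.

\begin{theorem}\label{t:forget}
Let $(\rho,v,C)\in\cC$.
\begin{enumerate}
\item[(i)] If every link is proper, then $\hol(\cC)$ is a neighborhood of $(\rho,v)$ in $\cF$.
\item[(ii)] Suppose that each end has a proper link or a virtually abelian group. Then $\hol(\cC)$ is a neighborhood of $(\rho,v)$ in the image of $\cL\to\cF$.
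\end{enumerate}
\end{theorem}

Generalized lens-shaped ends have proper links, and horospherical ends have virtually abelian groups. Hence $\hol(\cC)$ meets the set of framed representations with such end holonomies in an open and closed subset. This recovers the statement of \cite[Theorem 11.0.8]{Choi} on properly convex structures, without (NA).

\begin{corollary}\label{c:nice}
Suppose that no $P_i$ has an infinite nilpotent normal subgroup. Then all links are proper, and $\hol$ maps $\cC$ homeomorphically onto a union of components of $\cF$. The holonomies form a union of components of
\[
\{\rho\in\Hom(\Gamma,G)\mid \text{each $\rho(P_i)$ preserves a line in $V_i$}\}.
\]
\end{corollary}

\section{Preliminaries}\label{s:prelim}

We recall facts about convex cones and convex immersions, and then some group theory.

\subsection{Convex cones}

For a cone $D$, write $x\le y$ if $y-x\in\overline D$. For $x,y\in D$ put
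\[
d_D(x,y)=\log\inf\{\lambda>0\mid x\le\lambda y,\ y\le\lambda x\},\qquad
|\xi|_x=\inf\{\lambda>0\mid -\lambda x\le\xi\le\lambda x\}.
\]
If $D$ is proper, then $|\cdot|_x$ is a norm and $d_D$ is Thompson's metric, whose closed balls are compact and convex. In general both are pulled back from the proper cone $D/L$. Here $L$ is the largest subspace in $\overline D$, called the \emph{lineality space}.

For a proper cone $C\subset V$, the Koszul--Vinberg function is $\phi_C(p)=\log\int_{C^*}e^{-\beta(p)}d\beta$. Benz\'ecri's theorem \cite{Bz} says that the pairs $(C,p)$ with $p\in C$ form a compact space modulo $\GL(V)$. The following facts are standard; see \cite{Vin} and \cite[Section 4]{CLT}. The constants depend only on the dimension.

\begin{proposition}\label{p:cones}\leavevmode
\begin{enumerate}
\item[(a)] $\Aut(C)$ acts properly on $C$, and $\Aut(C)/\bR_+$ acts properly on $\SI(C)$. If $p_j\to p\in C$, $h_j\in\Aut(C)$, and $h_jp_j$ is bounded, then $h_j$ is bounded in $\End(V)$.
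\item[(b)] $\phi_C(hp)=\phi_C(p)-\log|\det h|$ for $h\in\Aut(C)$. The function $\phi_C$ is $(n+1)$-Lipschitz for $d_C$ and tends to $\infty$ at $\partial C$.
\item[(c)] $\nabla^2\phi_C(\xi,\xi)\ge c^{-1}|\xi|_p^2$, and $|\nabla^m\phi_C(\xi,\dots,\xi)|\le c_m|\xi|_p^m$ for $m\ge1$.
\item[(d)] For the invariant measure $\mu=e^{\phi_C}dp$, a ball of radius $1$ has measure at least $c^{-1}$, and a ball of radius $R$ has measure at most $e^{c(R+1)}$.
\end{enumerate}
\end{proposition}

Let $p\in C$ and $0\ne v\in\partial C$. The function $\phi_C$ decreases when $C$ is enlarged. Comparison with a simplicial subcone that contains $p$ and has $v$ as an edge gives
\begin{equation}\label{e:log}
\phi_C(p+tv)\le-\log t+O(1)\qquad(t\to\infty).
\end{equation}

\subsection{Potentials and convex immersions}

Suppose that a group $P$ acts on $V$ through $G$. Then $\tP=P\times\bR_+$ acts on $V$, the second factor by scalars. A \emph{potential} on a $\tP$-invariant region of $V$ is a smooth function $\Phi$ such that
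\[
\nabla^2\Phi>0\qquad\text{and}\qquad \Phi(\gamma p)=\Phi(p)-\log|\det\gamma|\quad(\gamma\in\tP).
\]
Equivalently, $u=e^{-\Phi/(n+1)}$ is $P$-invariant, homogeneous of degree one and concave, and $\nabla^2u$ vanishes only in the radial direction.

\begin{lemma}\label{l:drift}
Let $C$ be a $P$-invariant proper cone and let $p_0\in C$. There are a potential $\phi_C^+$ on $C$ and $\eps>0$ such that $\phi_C-\phi_C^+=\eps\, d_C(\cdot,\tP p_0)+O(1)$.
\end{lemma}

\begin{proof}
Let $r(p)$ be the mean of $q\mapsto d_C(q,\tP p_0)$ for the measure $\eta\big(\nabla^2\phi_C|_p(q-p,q-p)\big)dq$, where $\eta$ is a bump function with small support. This construction commutes with $\Aut(C)$, so $r$ is smooth and $\tP$-invariant. The function being averaged is $1$-Lipschitz. By Proposition \ref{p:cones}(c), $r$ differs from it by a bounded amount and $|\nabla^2r(\xi,\xi)|=O(|\xi|_p^2)$. Take $\phi_C^+=\phi_C-\eps r$ with $\eps$ small.
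\end{proof}

Let $\iota$ be an immersion of an $n$-manifold in $V$, transverse to the rays. Its \emph{conormal} $\iota^*$, with values in $V^*$, is defined by $\iota^*(\iota)=1$ and $\iota^*(d\iota)=0$. We call $\iota$ a \emph{convex immersion} if the symmetric form $h=-\langle d\iota^*,d\iota\rangle$ is positive definite. Then $\iota^*$ is a convex immersion with conormal $\iota$ and the same form $h$. Locally, $\iota$ parametrizes the zero set of a potential $\Phi$, with $(n+1)\iota^*=-d\Phi$, and $(n+1)h$ is the restriction of $\nabla^2\Phi$. The metric $\nabla^2\Phi$ is the product of $(n+1)h$ with a line.

\begin{theorem}[Koszul]\label{t:koszul}
Let $\iota$ be a convex immersion of a simply connected manifold, with $h$ complete. Then $\iota$ induces a diffeomorphism onto $\SI(C)$ for a proper cone $C$. Moreover, $\iota^*$ induces a diffeomorphism onto $\SI(C^*)$.
\end{theorem}

\begin{proof}
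The first assertion is the criterion of Koszul and Shima--Yagi; see \cite{SY} and \cite[Section 3]{CLT}. Let $\Phi$ be the resulting potential on $C$. The first assertion also applies to $\iota^*$, so the covectors $-d\Phi_p$ form a cone. It lies in $C^*$ because $u$ is concave and positive.

Conversely, let $\beta\in C^*$. The lower semicontinuous extension of $\Phi+\beta$ to $\overline C$ attains its minimum at some $p\ne0$. Suppose that $p\in\partial C$. On a segment from $p$ into $C$ this function is convex and nondecreasing, so its second derivative is integrable. By Cauchy--Schwarz the segment has finite length, contrary to completeness. Hence $p\in C$ and $\beta=-d\Phi_p$.
\end{proof}

\subsection{The needed group theory}

We use Chuckrow's theorem in the following form \cite[Theorem 2.1]{CT2}. If a finitely generated group satisfies (NN), then its discrete faithful representations in $\GL(m,\bR)$ form a closed set. By Fitting's theorem, (NN) passes to subgroups of finite index.

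The semisimplification $\rho^{ss}$ of a representation $\rho$ is a limit of conjugates of $\rho$. Under (NN) it is therefore discrete and faithful whenever $\rho$ is. The trace form is nondegenerate on the algebra spanned by the image of $\rho^{ss}$. So there are a finite set $B$ in the group and a constant $a$ with
\begin{equation}\label{e:trace}
\|\rho^{ss}(g)\|\le a\max_{b\in B}\sr(\rho(gb))\quad\text{for all }g,
\end{equation}
where $\sr$ denotes the spectral radius.

\begin{lemma}\label{l:dim}
Let $P$ have finite index in some $P_i$.
\begin{enumerate}
\item[(a)] If $P$ acts properly on a contractible manifold of dimension at most $n-1$, then the dimension is $n-1$ and the action is cocompact.
\item[(b)] Let $P$ act linearly on $\bR^n$, preserve a cone $D$, and act properly on $\SI(D)$. Then $D$ has no invariant subcone other than itself, and it meets no invariant subspace other than $\bR^n$.
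\item[(c)] No subgroup of finite index in $\Gamma$ acts properly on a contractible manifold of dimension less than $n$.
\item[(d)] If $\gamma P_i\gamma^{-1}\cap P_j$ has finite index in $P_j$, then $i=j$ and $\gamma\in P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsion-free subgroup of finite index in $P$ has nonzero $H_{n-1}(\cdot;\bZ/2)$. This gives (a). Part (b) follows, since an open subset of $\SI(D)$ with compact quotient is also closed. Part (c) follows from (a) and (IE).

For (d), let $Q$ be torsion-free of finite index in the intersection, and let $N$ be the corresponding cover of $\bar\orb$. If the conclusion fails, then by (a) the manifold $N$ has two compact boundary components, each included by a homotopy equivalence. They are homologous mod $2$. So $H_n(N,\partial N;\bZ/2)\ne0$ and $N$ is compact, contrary to (IE).
\end{proof}

\part{The theory of radial ends}

\section{The end theory}\label{s:ends}

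In Section \ref{ss:tubes} we introduce coordinates on an end. In Section \ref{ss:eig} we prove the eigenvalue estimate and deduce that links vary continuously. Sections \ref{ss:sections} and \ref{ss:profiles} provide the two ingredients of a model potential. In Section \ref{ss:tame} we construct end neighborhoods.

\subsection{The tubes}\label{ss:tubes}

Let $P$ have finite index in some $P_i$, and let $\rho:P\to G$ fix the ray of $v$. Choose a splitting $V=V'\oplus\bR v$. An element $\gamma\in\tP$ acts by
\[
\gamma(x,t)=\big(A_\gamma x,\ \chi(\gamma)t+b_\gamma(x)\big),\qquad \chi(\gamma)>0.
\]
Let $D\subset V'$ be an invariant cone with lineality space $L$. A \emph{section} is a continuous function $\sigma$ on $D$ with $\sigma\circ A_\gamma=\chi(\gamma)\sigma+b_\gamma$. A \emph{weight} is a positive continuous function $w$ on $D$ with $w\circ A_\gamma=\chi(\gamma)w$.

Suppose that $D$ is the link of an invariant proper cone $C$. Then $C=\{(x,t)\mid x\in D,\ t>f(x)\}$ for a convex section $f$. From the definitions, the norm $|(\xi,0)|_{(x,t)}$ decreases to $|\xi|_x$ as $t\to\infty$, and
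\begin{gather}
d_C(p+tv,q+t'v)\le\max\{d_C(p,q),|\log(t/t')|\}\qquad(t,t'>0),\label{e:rays}\\
\limsup_{t\to\infty}d_C\big((x,t+a),(y,t)\big)\le d_D(x,y)\qquad(a\in\bR).\label{e:deep}
\end{gather}
By \eqref{e:rays}, for each $g\in P$ and each compact $F\subset D$,
\begin{equation}\label{e:disp}
d_C(q,gq)\ \text{ is bounded on }\ \{q=(x,t)\mid x\in F,\ t\ge f(x)+1\}.
\end{equation}

Suppose now that $P$ acts properly and cocompactly on $\SI(D)$, so that $\tP$ does so on $D$. A partition of unity gives a smooth section $\sigma$ and a smooth weight $w$. The \emph{depth}
\[
s(x,t)=\frac{t-\sigma(x)}{w(x)}
\]
is $\tP$-invariant on the tube $D\times\bR$. It identifies the quotient of the tube with $\SI(D)/P\times\bR$. Any two depths are comparable where they are large. If $D$ is the link of $C$, then $C\supset\{s\ge T\}$ for large $T$. Since balls in $C$ are compact, the distance to any $\tP$-orbit tends to $\infty$ as $s\to\infty$.

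\subsection{The eigenvalue estimate}\label{ss:eig}

The pseudometric $d_D$ does not see $L$. Nevertheless, it controls the eigenvalues on $L$.

\begin{theorem}\label{t:eig}
There is a constant $c'=c'(n)$ with the following property. If $D$ is admissible, $x\in D$ and $\gamma\in\tP$, then every eigenvalue $\lambda$ of $A_\gamma$ satisfies
\[
\big|\log|\lambda|\big|\le c'\,\big(d_D(x,A_\gamma x)+1\big).
\]
\end{theorem}

\begin{proof}
If $h$ is an automorphism of a proper cone and $hp\le ap$ for a point $p$ of the cone, then $\sr(h)\le a$. This settles the case where $D$ is proper.

Let $D$ be the link of $C$. Put $R=d_D(x,A_\gamma x)+1$, $q_t=(x,t)$ and $\chi=\chi(\gamma)$. Replacing $\gamma$ by its inverse if necessary, we assume $\chi\ge1$. By \eqref{e:deep} there is a large $t_0>0$ with
\begin{equation}\label{e:step}
d_C(\gamma q_t,q_{\chi t})\le R\qquad(t\ge t_0).
\end{equation}
If $\chi=1$, this already bounds $\sr(\gamma^{\pm1})$ by $e^R$. Let $\chi>1$. Since $q_t\le q_{\chi t}$, we have $\gamma^{-1}q_t\le e^Rq_t$, so all eigenvalues of $\gamma$ have modulus at least $e^{-R}$. It therefore suffices to bound $|\det A_\gamma|$ from above. Put $\kappa=|\det A_\gamma|\,e^{-(n+1)R}$, and assume $\kappa>1$. We estimate the volume of the deep part of the end in two ways. The implied constants below are independent of $j$.

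The discrete group $\Lambda=P\times2^{\bZ}$ acts properly on $D$, with $\Lambda F=D$ for a compact set $F$. By \eqref{e:step} and Proposition \ref{p:cones}(b), the function $m(t)=te^{\phi_C(q_t)}$ satisfies $m(\chi t)\le m(t)/\kappa$. For $y\in F$ and large $t$, the point $(y,t)$ is at bounded distance from $q_t$, and its depth is comparable to $t$. Integration gives
\begin{equation}\label{e:upper}
\mu\big(\{s\ge\chi^j\}/\Lambda\big)=O(\kappa^{-j}).
\end{equation}

Let $r=d_C(\cdot,\tP q_{t_0})$, and fix $T$ with $\{s\ge T\}\subset C$. By \eqref{e:step}, $r(q_{\chi t})\le r(q_t)+R$. So there is a constant $a$ with $r\le jR+a$ on $\{T\le s\le\chi^j\}$. For large $j$, choose $p_j$ of depth at least $T$ with $r(p_j)=jR+a+2$. The unit ball $B_j$ about $p_j$ is connected and misses $\{T\le s\le\chi^j\}$. Hence it lies in $\{s\ge\chi^j\}$.

The number of $g\in\Lambda$ with $gB_j\cap B_j\ne\emptyset$ is at most the number that move $q_{t_0}$ by at most $2r(p_j)+4$. By Proposition \ref{p:cones}(d) and a packing argument, this number is $O(e^{2cjR})$. Thus the image of $B_j$ in $C/\Lambda$ has measure at least a constant times $e^{-2cjR}$. Comparing with \eqref{e:upper} as $j\to\infty$, we obtain $\kappa\le e^{2cR}$.
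\end{proof}

\begin{corollary}[Continuity of links]\label{c:links}
Let $\rho_k\to\rho_0$ be representations of $P$ fixing the ray of $v$, with admissible cones $D_k$ for $k\ge0$. Suppose that some nonempty open subset of $D_0$ lies in $D_k$ for all large $k$. Then $D_k\to D_0$.
\end{corollary}

\begin{proof}
Pass to a subsequence along which $\overline{D_k}$ converges, and let $D_\infty$ be the interior of the limit. It is a $\rho_0$-invariant cone meeting $D_0$, so it contains $D_0$ by Lemma \ref{l:dim}(b).

If $D_\infty\ne D_0$, there are $x_j\in D_0$ converging to a point of $D_\infty\cap\partial D_0$. Choose $\gamma_j\in\tP$, acting on $V'$ by $A_j$ under $\rho_0$, so that $A_j^{-1}x_j$ stays in a compact subset of $D_0$. For fixed $x\in D_0$, the numbers $d_{D_\infty}(x,A_jx)$ are bounded, say by $R$. For each $j$ and all large $k$, the element $\gamma_j$ acting by $\rho_k$ moves $x$ by at most $R+1$ in $d_{D_k}$. By Theorem \ref{t:eig} and passage to the limit, the eigenvalues of $A_j$ are bounded away from $0$, uniformly in $j$.

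On the other hand, $A_j$ induces an automorphism of the proper cone $D_0/L$, where $L$ is the lineality space of $D_0$. These automorphisms are bounded, by Proposition \ref{p:cones}(a). Each of their limits sends an interior point to the boundary, and so is singular. This is a contradiction.
\end{proof}

\subsection{Sections convex along the leaves}\label{ss:sections}

\begin{lemma}\label{l:section}
If $C$ is radial at $v$, there is a smooth section $\sigma$ with $\nabla^2\sigma$ positive definite on $L$.
\end{lemma}

\begin{proof}
We first show that $f$ is not affine on any half-line $x+[0,\infty)\xi$ with $0\ne\xi\in L$. Suppose that it is. After passing to a subsequence, there are $\gamma_j\in\tP$ with $y_j=A_{\gamma_j}(x+j\xi)\to y\in D$. Put $\xi_j=A_{\gamma_j}\xi\in L$. If $j\xi_j$ had a bounded subsequence, then along it $A_{\gamma_j}x=y_j-j\xi_j$ would stay in a compact subset of $D$. By properness $\gamma_j$ would be bounded, and so would $x+j\xi$, which is absurd. Thus $\|j\xi_j\|\to\infty$. Since $f$ is affine on $y_j+[-j,\infty)\xi_j$, it is affine on a complete line through $y$. This is impossible because $C$ is proper.

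We now use a regularized maximum, as in the smoothing theory of convex functions (compare \cite{GW}). Let $\eta$ be a linear form that is positive on $\overline D-L$. The slice $D\cap\{\eta=1\}$ has coordinates $(z,y)$ with $y\in L$. Let $x_1=(z_1,y_1)$ be a point of it, and choose a linear form $\ell\le f$ with $\ell(x_1)=f(x_1)$. By the first paragraph, $f-\ell$ tends to infinity on $\{z_1\}\times L$. So there are a closed ball $B\subset L$ about $y_1$ and a compact neighborhood $Z$ of $z_1$ with $f>\ell+4$ on $Z\times\partial B$. For small $\eps$ and large $M$, the function
\[
q=\ell+2+\eps\|y-y_1\|^2-M\|z-z_1\|^2
\]
satisfies $q+\eta<f$ on the boundary of $N=Z\times B$, and $q-\eta>f$ near $x_1$. Extend $q$ and $N$ homogeneously.

Take finitely many such triples, together with their $P$-translates. Here $q$ is translated as a section and $\eta$ as a weight. By cocompactness we obtain a locally finite family $(N_j,q_j,\eta_j)$ such that the sets $\{x\in N_j\mid q_j-\eta_j>f\}$ cover $D$. Let $h_j$ be independent random variables with one smooth density supported in $(-1,1)$, and put
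\[
\sigma(x)=\mathbb{E}\,\max_{j:\,x\in N_j}\big(q_j(x)+h_j\eta_j(x)\big).
\]
Near $\partial N_j$ the $j$th term never realizes the maximum. So $\sigma$ is locally a smooth function of finitely many $q_j$ and $\eta_j$, and it is a section. Along $L$, each $\eta_j$ is constant and each $q_j$ has positive definite Hessian. A lower bound on the Hessian is preserved by maxima and by averages, so $\nabla^2\sigma>0$ on $L$.
\end{proof}

\subsection{Profiles}\label{ss:profiles}

A \emph{profile} on $D$ is a pair $(\alpha,\psi)$ with the following properties. The number $\alpha$ is positive. The function $\psi$ is smooth on $D$ and constant along $L$, with $\nabla^2\psi$ positive definite on $V'/L$. Finally,
\begin{equation}\label{e:profile}
\psi(A_\gamma x)=\psi(x)+(\alpha-1)\log\chi(\gamma)-\log|\det A_\gamma|\qquad(\gamma\in\tP).
\end{equation}
For a smooth section $\sigma$, the function $\Phi=-\alpha\log(t-\sigma)+\psi$ then transforms like a potential, and
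\begin{equation}\label{e:hess}
\nabla^2\Phi=\alpha\big(d\log(t-\sigma)\big)^2+\frac1s\Big(\alpha\frac{\nabla^2\sigma}{w}+s\,\nabla^2\psi\Big).
\end{equation}
Therefore $\Phi$ is a potential on $\{s\ge T_1\}$, with $T_1>0$, as soon as
\begin{equation}\label{e:finsler}
\alpha\,\nabla^2\sigma/w+T_1\nabla^2\psi>0.
\end{equation}
This form is $\tP$-invariant, so it is enough to check \eqref{e:finsler} on a compact set. For $\sigma$ as in Lemma \ref{l:section}, it holds for all large $T_1$.

\begin{lemma}\label{l:profile}
Every admissible cone has a profile with $1\le\alpha\le n+1$ that satisfies the bounds of Proposition \ref{p:cones}(c) for the seminorms $|\xi|_x$, with constants depending only on $n$.
\end{lemma}

\begin{proof}
If $D$ is proper, take $(1,\phi_D)$. Otherwise $D$ is the link of a proper cone $C$. Fix $x_0\in D$ and put
\[
m(y)=\phi_C(x_0,e^y),\qquad \psi^y(x)=\phi_C(x,e^y)-m(y).
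\]
On each compact subset of $D$, the functions $\psi^y$ are defined for large $y$, and they are bounded together with their derivatives. Choose a sequence $Y\to\infty$ along which $-m(Y)/Y\to\alpha$ and $\frac1Y\int_{\sqrt Y}^Y\psi^y\,dy\to\psi$ in $C^\infty_{\rm loc}$. The bounds on $\psi$ follow because $|(\xi,0)|_{(x,t)}\to|\xi|_x$. The bounds on $\alpha$ follow from \eqref{e:log} and the Lipschitz property of $\phi_C$.

Write $\chi=\chi(\gamma)$. By \eqref{e:deep} and Proposition \ref{p:cones}(b),
\[
\psi^{y+\log\chi}(A_\gamma x)=\psi^y(x)+m(y)-m(y+\log\chi)-\log|\det\gamma|+o(1).
\]
The mean of $m(y)-m(y+\log\chi)$ over $[\sqrt Y,Y]$ tends to $\alpha\log\chi$. Since $\det\gamma=\chi\det A_\gamma$, we obtain \eqref{e:profile}.
\end{proof}

\begin{lemma}\label{l:faster}
Let $C$ be radial at $v$, let $(\alpha,\psi)$ be any profile on its link, and let $\sigma$ be as in Lemma \ref{l:section}. Put $\Phi=-\alpha\log(t-\sigma)+\psi$. Then there is a potential $\Phi^+$, defined for large $s$, with $\Phi-\Phi^+\to\infty$ as $s\to\infty$.
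\end{lemma}

\begin{proof}
Fix $x_0\in D$, and put $\tP_R=\{\gamma\mid d_D(x_0,A_\gamma x_0)\le R\}$.

Suppose first that $\log\chi$ is unbounded on some $\tP_R$. On $\tP_R$ the function $\psi(A_\gamma x_0)$ is bounded, since $\psi$ descends to $D/L$. So is $\log|\det A_\gamma|$, by Theorem \ref{t:eig}. Hence \eqref{e:profile} forces $\alpha=1$. By \eqref{e:log} and cocompactness, $\Phi-\phi_C$ is bounded below for large $s$. We take $\Phi^+=\phi_C^+$ from Lemma \ref{l:drift}.

Suppose next that $\log\chi$ is bounded on every $\tP_R$. Let $H$ be the closure of the image of $\tP$ in $\Aut(D/L)\times\bR_+$, where the second coordinate is $\chi$. Then $H$ acts properly and cocompactly on $D/L$. Choose a smooth compactly supported function $\theta$ on $D/L$ with $\int_H\theta(h^{-1}x)\,dh=1$ for a left Haar measure. The formula
\[
\log w_0(x)=\int_H\theta(h^{-1}x)\log\chi(h)\,dh
\]
defines a smooth weight that is constant along $L$. By cocompactness, $(\alpha+\eps,\psi+\eps\log w_0)$ is a profile for small $\eps>0$. The associated function is $\Phi^+=\Phi-\eps\log\big((t-\sigma)/w_0\big)$, and it has the required properties.
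\end{proof}

\subsection{End neighborhoods}\label{ss:tame}

Let $(\rho,v,C)$ be a radial triple and put $\Omega=\SI(C)$. Vinberg's equivariant diffeomorphism $p\mapsto p^*=-d\phi_C|_p$ identifies $\Omega$ with $\SI(C^*)$. So for either type, a depth for $C_i$ becomes a $P_i$-invariant function $s_i$ on $\Omega$. The next argument is in the spirit of the covering theorem for hyperbolic $3$-manifolds \cite{Can}.

\begin{proposition}\label{p:tame}
For large $T$, the products $\{s_i\ge T\}/P_i$ embed as disjoint closed subsets of $\Omega/\Gamma$, and the complement of their union has compact closure.
\end{proposition}

\begin{proof}
Fix $T_0$ so that, for each $i$, the part of the $i$th tube of depth at least $T_0$ lies in $C_i$.

We claim that $\{s_i\ge T_0\}/P_i\to\Omega/\Gamma$ is proper. Otherwise there are points $q_j=(x_j,t_j)$, with $x_j$ in a compact set and $t_j\to\infty$, and elements $\gamma_j\in\Gamma$ such that $\gamma_jq_j$ converges in $\SI(C_i)$. By \eqref{e:disp} and discreteness, we may assume that $\gamma_jg\gamma_j^{-1}$ is independent of $j$ for each generator $g$ of $P_i$. Then $\gamma_1^{-1}\gamma_j$ centralizes $P_i$, so it lies in $P_i$ by Lemma \ref{l:dim}(d). Thus $s_i(q_j)$ is bounded, a contradiction.

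By the claim, for large $T$ the connected set $\{s_i\ge T\}$ misses the closed set $Y=\Gamma\cdot\bigcup_j\{s_j=T_0\}$. Let $W_i$ be the component of $\Omega-Y$ containing it, so that $W_i\subset\{s_i>T_0\}$. By the claim again, a $\Gamma$-orbit meets $W_i$ in finitely many $P_i$-orbits. So $P_i$ has finite index in the stabilizer of $W_i$. By Lemma \ref{l:dim}(d), the equality $\gamma W_i=W_j$ forces $i=j$ and $\gamma\in P_i$. This proves the first assertion.

Let $\Gamma_0$ be torsion-free and normal of finite index in $\Gamma$. Remove from $\Omega/\Gamma_0$ the interiors of all the lifted products. What remains is a manifold $N$ with compact boundary, and it is a $K(\Gamma_0,1)$. Its boundary components represent the same classes in $H_{n-1}(\Gamma_0;\bZ/2)$ as those of the corresponding cover of $\bar\orb$. These classes sum to zero. Hence $H_n(N,\partial N;\bZ/2)\ne0$, and $N$ is compact.
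\end{proof}

\section{The strong irreducibility}\label{s:irred}

Cooper and Tillmann \cite{CT1,CT2} proved the following theorem for torsion-free groups containing $\bZ^{n-1}$ with infinite index. Choi \cite[Chapter 6]{Choi} proved strong irreducibility for his class of ends under (NA). Here nothing is assumed about the end holonomies.

\begin{theorem}\label{t:irred}
Let $\mathcal D\subset\Hom(\Gamma,G)$ be the set of discrete faithful representations that preserve a proper cone.
\begin{enumerate}
\item[(i)] Every $\rho\in\mathcal D$ is strongly irreducible.
\item[(ii)] $\mathcal D$ is closed. If $\rho_k\in\mathcal D$ preserves a proper cone $C_k$ and $\rho_k\to\rho$, then a subsequence of $C_k$ converges to a proper cone.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\rho$ preserve $C$. Suppose that a subgroup of finite index, which we again call $\Gamma$, preserves a subspace $W\ne0,V$. By Lemma \ref{l:dim}(c), $W$ misses $C$. So $F'=\overline{C^*}\cap W^\perp$ is nonzero. Put
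\[
F=\overline C\cap F'^\perp,\qquad U_1=\operatorname{span}F,\qquad U_2=V/F'^\perp,\qquad U=U_1\oplus U_2.
\]
The space $U_2$ carries an invariant proper cone, dual to $F'$. So does $U_1$, if it is nonzero. By the Perron--Frobenius theorem, $\rho(g)$ has an eigenvector in $\overline C$ with eigenvalue $\sr(\rho(g))$. This vector either lies in $F$ or is nonzero in $U_2$. Hence $\rho(g)$ and its action $\rho_U(g)$ on $U$ have the same spectral radius. By \eqref{e:trace}, $\|\rho^{ss}(g)\|=O(\|\rho_U(g)\|)$.

Since $\rho^{ss}$ is discrete, faithful and of determinant $\pm1$, the product $\|\rho_U(g)\|\,\|\rho_U(g^{-1})\|$ tends to infinity with $g$. So $\Gamma$ acts properly on the space of rays of the invariant proper cone in $U$. By Lemma \ref{l:dim}(c), $\dim U=n+1$. Thus $U_1=F'^\perp\supset W$, and $\rho_U$ is a limit of conjugates of $\rho$. It is therefore discrete and faithful.

The product of the two properly convex domains in $\SI(U_1)$ and $\SI(U_2)$ has dimension $n-1$, so $\Gamma$ does not act properly on it. Hence there are distinct $g_j\in\Gamma$ converging in $\PGL(U_1)\times\PGL(U_2)$. For each generator $g$, the sequence $\rho_U(g_jgg_j^{-1})$ converges in $\GL(U)$, so it is eventually constant. It follows that $\Gamma$ has infinite center, contrary to (NN).

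(ii) The first step is a proposition of \cite{CT1}, of which we give a short proof. Let $S$ be a finite symmetric generating set and put $M_k=\sum_{g\in S}\rho_k(g)$. Fix $\lambda>\sup_k\|M_k\|$, choose $q_k\in C_k$, and set $p_k=\sum_{m\ge0}\lambda^{-m}M_k^mq_k\in C_k$. Then
\[
\rho_k(g)p_k\le M_kp_k\le\lambda p_k\qquad(g\in S).
\]
By Benz\'ecri's theorem, after conjugating and passing to a subsequence, the pairs $(C_k,p_k)$ converge. The inequality bounds the conjugated representations, so a subsequence of them converges to some $\rho'$. This $\rho'$ lies in $\mathcal D$ and has the same traces as $\rho$. It is irreducible by (i), so $\rho$ is irreducible too.

Now return to the original sequence. A subsequential limit of $\overline{C_k}$ is nonzero, closed, convex and $\rho$-invariant, and it lies in a half-space. By irreducibility it spans $V$ and contains no line. Finally, $\rho$ is discrete and faithful by Chuckrow's theorem.
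\end{proof}

\part{The deformation space of convex real projective structures}

\section{The openness of the convex structures}\label{s:open}

We first glue potentials along an end, then deform a single end, and finally deform the orbifold. The difficulty is that the cones witnessing admissibility for nearby representations may degenerate. We therefore pass through the model potentials of Section \ref{ss:profiles}, which obey uniform bounds.

\subsection{Gluing potentials}

\begin{lemma}\label{l:glue}
Let $\Phi^1$ be a potential on $\{s\ge T\}$. Let $\Phi^2$ and $\Phi^+$ be potentials defined for large $s$, with $\Phi^2-\Phi^+\to\infty$ as $s\to\infty$. Then for every $T'>T$ there is a potential on $\{s\ge T\}$ that equals $\Phi^1$ for $s\le T'$, and equals $\Phi^2$ plus a constant for large $s$.
\end{lemma}

\begin{proof}
Let $u^1,u^2,u^+$ be the corresponding concave functions. Enlarge $T'$ so that all three are defined for $s\ge T'$. Let $\theta(s)$ be a cutoff that is $0$ for $s\le T'+1$ and $1$ for $s\ge T'+2$. By cocompactness of $\{T'+1\le s\le T'+2\}$, the function $u=u^1+\eps\theta u^+$ comes from a potential when $\eps$ is small. Moreover $u/u^2\to\infty$. Choose $a$ with $au^2>2u$ on $\{s=T'\}$, and then $T''>T'$ with $u>2au^2$ on $\{s=T''\}$.

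Let $M$ be a smooth function on $\bR_+^2$ that is concave, nondecreasing, homogeneous of degree one, and equal to $\min(x,y)$ unless $\frac12<x/y<2$. Use $u$ for $s\le T'$, then $M(u,au^2)$ for $T'\le s\le T''$, and then $au^2$. The result comes from a potential, because $\nabla^2M(u,au^2)\le M_x\nabla^2u+aM_y\nabla^2u^2$ and $M_x+M_y>0$.
\end{proof}

\subsection{Perturbing an end}\label{ss:perturb}

Let $\rho_k\to\rho_0$ be representations of $P$ fixing the ray of $v$. Let $D_k\to D_0$ be invariant cones, with $P$ acting properly and cocompactly on each $\SI(D_k)$. Choose a smooth compactly supported $\theta\ge0$ on $\SI(D_0)$ whose $P$-translates sum to $1$, and regard it as a function on the tube. Put
\begin{equation}\label{e:J}
J_k(p)=\sum_{g\in P}\theta\big(\rho_0(g)^{-1}p\big)\,\rho_k(g)\rho_0(g)^{-1}p\qquad(p\in D_0\times\bR).
\end{equation}
This map is $\tP$-equivariant and tends to the identity in $C^\infty_{\rm loc}$. It is affine and increasing in $t$, and it covers a map $j_k$ on $D_0$. For large $k$, the map $j_k$ is a local diffeomorphism into $D_k$. Modulo $\bR_+$ and a torsion-free subgroup of finite index, it induces a covering of closed manifolds. Hence $j_k:D_0\to D_k$ is a diffeomorphism, and $J_k$ is a diffeomorphism of tubes. It carries a smooth section, weight and depth $\sigma,w,s$ to $\sigma_k,w_k,s_k$, and these converge to $\sigma,w,s$ in $C^\infty_{\rm loc}$.

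\begin{proposition}\label{p:end}
Suppose that $D_0$ is the link of an invariant proper cone and that each $D_k$ is admissible. Take $\sigma$ as in Lemma \ref{l:section}, and let $\Phi^1$ be a potential on $\{s\ge T\}$ for $\rho_0$. Along a subsequence, there are potentials $\Psi_k$ on $\{s_k\ge T\}$ for $\rho_k$ such that the following hold.
\begin{itemize}
\item $\Psi_k\circ J_k\to\Phi^1$ in $C^\infty_{\rm loc}$ on $\{T\le s\le T+1\}$.
\item Every path on which $s_k$ is unbounded has infinite length for $\nabla^2\Psi_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Take profiles $(\alpha_k,\psi_k)$ from Lemma \ref{l:profile}, normalized to vanish at one point of $D_0$. The seminorms of $D_k$ converge to those of $D_0$, and the bounds are uniform. So a subsequence converges in $C^\infty_{\rm loc}$ to a profile $(\alpha_\infty,\psi_\infty)$ on $D_0$. Put
\[
\Phi_k=-\alpha_k\log(t-\sigma_k)+\psi_k,\qquad \Phi_\infty=-\alpha_\infty\log(t-\sigma)+\psi_\infty.
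\]
Choose $T_1$ so that \eqref{e:finsler} holds for the limit profile, and let $F$ be compact with $\tP F=D_0$. For large $k$, inequality \eqref{e:finsler} holds for $(\alpha_k,\psi_k,\sigma_k,w_k)$ on $j_k(F)$, and hence on all of $D_k$. Thus $\Phi_k$ is a potential on $\{s_k\ge T_1\}$, with $T_1$ independent of $k$.

By Lemmas \ref{l:faster} and \ref{l:glue}, there is a potential $\Psi$ for $\rho_0$ that equals $\Phi^1$ for $s\le T+1$ and equals $\Phi_\infty+a$ for $s\ge T_2$. Here $a$ is a constant and $T_2>\max\{T_1,T+1\}$. Let $\eta$ be a cutoff that is $0$ below $T_2$ and $1$ above $T_2+1$, and put
\[
\Psi_k=\big(1-\eta(s_k)\big)\,\Psi\circ J_k^{-1}+\eta(s_k)\,(\Phi_k+a).
\]
On the cocompact region $\{T\le s\le T_2+1\}$ we have $\Psi_k\circ J_k\to\Psi$ in $C^\infty_{\rm loc}$. So $\Psi_k$ is a potential for large $k$, and it has the first property.

For the second property, fix $k$. If $D_k$ is proper, then \eqref{e:hess} and \eqref{e:finsler} give
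\[
\nabla^2\Phi_k\ge\big(d\log(t-\sigma_k)\big)^2+\tfrac12\nabla^2\psi_k\qquad(s_k\ge2T_1).
\]
By cocompactness, $(d\log w_k)^2$ is bounded by a multiple of $\nabla^2\psi_k$. Hence $\log s_k$ is Lipschitz for large $s_k$, which suffices.

Otherwise $D_k$ is the link of an invariant proper cone $C'$. By Lemmas \ref{l:drift} and \ref{l:glue}, we can change $\Psi_k$ beyond depth $T_2+1$ so that it equals $\phi_{C'}$ plus a constant for large $s_k$. The metric $\nabla^2\phi_{C'}$ is complete, so the second property holds.
\end{proof}

\subsection{The proof of the openness}

\begin{theorem}\label{t:open}
Let $(\rho,v,C)$ be a radial triple, and consider a sequence in $\cL$ converging to its image. Along a subsequence, each term is the image of a radial triple $(\rho_k,v^k,C^k)$ with $\SI(C^k)$ equivariantly diffeomorphic to $\SI(C)$.
\end{theorem}

\begin{proof}
Let $\iota:\Omega=\SI(C)\to V$ parametrize $\{\phi_C=0\}$. Put $\iota_i=\iota$ for type $\cR$ and $\iota_i=\iota^*$ for type $\cT$. The image of $\iota_i$ is the zero set of a potential on $C_i$. Choose depths using Lemma \ref{l:section}, and take $T$ as in Proposition \ref{p:tame}.

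Apply Proposition \ref{p:end} to this potential. To do so, we conjugate by elements tending to the identity so that the $i$th vertex is constant, and we conjugate back afterward. Parametrizing $\{\Psi_k=0\}$ by means of $J_k$, we obtain $\rho_k|P_i$-equivariant convex immersions of $\{s_i\ge T\}$ in $V_i$. For type $\cT$, we replace them by their conormals. In both cases we now have convex immersions $\iota_{i,k}$ in $V$. They are complete toward the end, and they converge to $\iota$ on the collar $\{T\le s_i\le T+1\}$.

Let $N\subset\Omega$ be the complement of the $\Gamma$-translates of the sets $\{s_i>T+1\}$. It is cocompact. Choose a smooth compactly supported $\theta$ on $\Omega$ whose $\Gamma$-translates sum to $1$ on $N$, and put
\begin{equation}\label{e:core}
\iota'_k(x)=\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}x)\,\rho_k(\gamma)\rho(\gamma)^{-1}\iota(x)\qquad(x\in N).
\end{equation}
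This map is $\rho_k$-equivariant and converges to $\iota$ in $C^\infty_{\rm loc}$. Interpolate linearly between $\iota'_k$ and $\iota_{i,k}$ across each collar, and extend equivariantly to a map $\iota_k$ on $\Omega$. Being a convex immersion is a $C^2$-open condition on a cocompact set. So for large $k$, the map $\iota_k$ is a convex immersion with complete metric.

By Theorem \ref{t:koszul}, $\iota_k$ induces an equivariant diffeomorphism onto $\SI(C^k)$ for a proper cone $C^k$, and $\iota_k^*$ induces one onto the dual domain. In particular, $\rho_k$ is discrete and faithful.

It remains to identify the links. By construction, $C^k_i$ contains the part $W$ of the $i$th tube of depth greater than $T+1$. So its link contains the given cone $D^k_i$. The frontier of $W$ in $C^k_i$ is $\tP_i$-cocompact. For $q\in W$, the ray $q+tv^k_i$ leaves every compact subset of $C^k_i/\tP_i$, so its distance from the frontier tends to infinity. For any $p\in C^k_i$, the ray $p+tv^k_i$ stays at bounded distance from it, by \eqref{e:rays}. Hence this ray eventually lies in $W$, and the link equals $D^k_i$.
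\end{proof}

\section{The closedness of convex real projective structures}\label{s:closed}

We show that a radial triple is determined by its framed holonomy, and then that limits of radial ends are radial. Theorem \ref{t:main} follows.

\subsection{Uniqueness of domains}

\begin{proposition}\label{p:unique}
If $(\rho,v,C)$ and $(\rho,v,C')$ are radial triples, then $C=C'$.
\end{proposition}

\begin{proof}
For each $i$, the invariant set $\overline{C_i}\cap\overline{C'_i}$ contains $v_i$. By Theorem \ref{t:irred} it spans $V_i$, so $C_i$ meets $C'_i$. By Lemma \ref{l:dim}(b), their links agree. After dualizing if necessary, some end has type $\cR$. Then $C+C'$ lies in the tube of that end, so it is a proper cone by irreducibility. It has the same links as $C$, since its dual is $C^*\cap C'^*$. We may therefore assume that $C\subset C'$.

If $C\ne C'$, choose $p_j\in C$ converging to $p\in C'\cap\partial C$. Since $\Gamma$ acts properly on $\SI(C')$, the sequence leaves every compact subset of $\SI(C)/\Gamma$. By Proposition \ref{p:tame}, after passing to a subsequence, there are $i$ and $\gamma_j\in\Gamma$ with $s_i(\gamma_jp_j)\to\infty$.

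If this end has type $\cR$, then $s_i$ is also a depth for $C'$. So $p_j$ leaves every compact subset of $\SI(C')/\Gamma$, which is false.

If it has type $\cT$, then $\gamma_jp_j^*$ is eventually deep enough to lie in $C'^*$, and hence $p_j^*\in C'^*$. Since $p_j^*(p_j)=n+1$ and $p_j\to p\in C'$, the covectors $p_j^*=-d\phi_C|_{p_j}$ are bounded. This is impossible, because $\phi_C$ is convex and $\phi_C(p_j)\to\infty$.
\end{proof}

\subsection{Limits of radial ends}

For virtually abelian end groups, Cooper and Tillmann \cite{CT2} showed that an end which is not a generalized cusp forces the domain to split. The next proof also ends by splitting the domain, but it applies to any end group.

\begin{theorem}\label{t:closed}
Let $(\rho_k,v^k,C^k)$ be radial triples with $(\rho_k,v^k)\to(\rho,v)$ in $\cF$. Then a subsequence of $C^k$ converges to a cone $C$ such that $(\rho,v,C)$ is a radial triple.
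\end{theorem}

\begin{proof}
By Theorem \ref{t:irred}, $\rho$ is discrete, faithful and strongly irreducible, and we may assume $C^k\to C$ with $C$ proper. Fix an end. By duality we may assume that it has type $\cR$. We drop its index, and we conjugate so that $v^k=v$. We have $v\in\overline C$, and $v\notin C$ because $P$ is infinite. Let $D$ and $D_k$ be the links of $C$ and $C^k$. Every compact subset of $D$ lies in $D_k$ for large $k$. By Lemma \ref{l:dim}(a), it suffices to prove that $\tP$ acts properly on $D$.

Suppose not. Then there are $\gamma_j\to\infty$ in $\tP$ and $x_j\to x\in D$ with $y_j=A_{\gamma_j}x_j\to y\in D$. We have
\[
\gamma_j\big(x_j,f(x_j)+1\big)=\big(y_j,f(y_j)+\chi(\gamma_j)\big).
\]
Since $\tP$ acts properly on $C$, a subsequence of $\chi(\gamma_j)$ tends to $0$ or $\infty$. Passing to inverses if necessary, we assume that it tends to $\infty$.

Let $g$ be a generator of $P$. By \eqref{e:disp}, $\gamma_j^{-1}g\gamma_j$ moves $(x_j,f(x_j)+1)$ by a bounded amount, so we may assume that it is independent of $j$. Then $z_j=\gamma_1\gamma_j^{-1}$ is central in $\tP$, and $\chi(z_j)\to0$. The vectors $z_j(y_j,f(y_j)+1)$ are bounded. By Proposition \ref{p:cones}(a), we may assume that $z_j\to h$ in $\End(V)$. Then $hv=0$. The induced endomorphism $B$ of $V'$ preserves $\overline D$ and sends $y$ to $A_{\gamma_1}x\in D$. By convexity, $B(D)\subset D$.

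Suppose that $B$ is singular. The subspace $I=B^n(V')\ne V'$ meets $D$. It is the spectral subspace of $B$ for the nonzero eigenvalues. Fix a large $j$ and then a large $k$. The action of $z_j$ on $V'$ under $\rho_k$ is close to $B$, so it has a spectral subspace close to $I$, and this subspace meets $D_k$. It is $\rho_k(P)$-invariant because $z_j$ is central. This contradicts Lemma \ref{l:dim}(b).

Thus $B$ is invertible, and so it is an automorphism of $D$. Each $z_j$ preserves the graph of $f$. Passing to the limit gives $h(x',f(x'))=(Bx',f(Bx'))$ for all $x'\in D$. Since $hv=0$, the left side is linear in $x'$. Hence $f$ is linear, and $\overline C$ is the direct sum of the ray of $v$ and a face. The rays that split off from $\overline C$ in this way are linearly independent, so there are finitely many of them. The group $\Gamma$ permutes them, contrary to strong irreducibility.
\end{proof}

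\subsection{The proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Strong irreducibility is Theorem \ref{t:irred}. Both maps are injective by Proposition \ref{p:unique}. If radial triples converge to a radial triple, their links converge by Corollary \ref{c:links}. In particular, $\cC\to\cL$ is continuous.

Let $(\rho_k,v^k,C^k)\in\cC$ with $(\rho_k,v^k)\to(\rho,v)$. By Theorem \ref{t:closed} and Proposition \ref{p:unique}, the whole sequence converges to a radial triple $(\rho,v,C)$. Its image in $\cL$ then converges as well. By Theorem \ref{t:open} and uniqueness, $\SI(C)$ is equivariantly diffeomorphic to some $\SI(C^k)$, and hence to $\tilde\orb$. So $(\rho,v,C)\in\cC$. This proves (i), and it also shows that $\cC\to\cL$ is a homeomorphism onto a closed subset. That subset is open by Theorem \ref{t:open}, which proves (ii).
\end{proof}

\section{Nice cases}\label{s:nice}

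We prove Theorem \ref{t:forget} and Corollary \ref{c:nice}, and we end with examples.

\subsection{Forgetting the links}

\begin{lemma}\label{l:nearby}
Let $\rho_k\to\rho_0$ be representations of $P$ fixing the ray of $v$. Let $D_0$ be the link of a $\rho_0$-invariant proper cone that is radial at $v$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $D_0$ is proper.
\item[(b)] $P$ is virtually abelian, and each $\rho_k$ has some admissible cone $D_k$.
\end{enumerate}
Then for large $k$ there are admissible cones $D'_k$ for $\rho_k$ with $D'_k\to D_0$.
\end{lemma}

\begin{proof}
(a) This is Koszul's openness theorem for $\SI(D_0)/P$. Rescale the actions on $V'$ to have determinant $\pm1$, and deform $\{\phi_{D_0}=0\}$ as in \eqref{e:core}. Theorem \ref{t:koszul} gives proper cones $D'_k$, which converge by Corollary \ref{c:links}.

(b) Let $P_0\cong\bZ^{n-1}$ be normal of finite index in $P$. Let $\mathcal A_k\subset\End(V')$ be the commutative algebra that it spans under $\rho_k$. By Lemma \ref{l:dim}(b), the points of $D_k$ are cyclic vectors for $\mathcal A_k$. So the unit group $\mathcal A_k^\times$ acts simply transitively on the set $Z_k$ of cyclic vectors. This $n$-dimensional abelian group contains $P_0\times\bR_+$ as a closed subgroup, so it contains no circle. Hence $\mathcal A_k$ is a product of local algebras with residue field $\bR$. It follows that the components of $Z_k$ are cones. They differ by changes of sign on the generalized eigenspaces of $P_0$, and $D_k$ is one of them by Lemma \ref{l:dim}(b).

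Take a compact convex neighborhood in $D_0$ of a point and of its images under the generators of $P$. For large $k$ it lies in a single component $D'_k$ of $Z_k$. Since $P$ permutes the components, it preserves $D'_k$, and it acts properly and cocompactly on $\SI(D'_k)$. Write $D'_k=\eps D_k$ for a change of signs $\eps$. The estimate of Theorem \ref{t:eig} holds for $P_0$ on $D'_k$, because $\eps$ commutes with $P_0$. So the proof of Corollary \ref{c:links} gives $D'_k\to D_0$.

If $D'_k$ is proper, it is admissible. Otherwise $D_k$ is the link of a proper cone $C'$. Lift $\eps$ to a change of signs on the generalized eigenspaces of $P_0$ in $V$. If the character $\chi$ does not occur in $V'$, we choose $\eps v=v$.

Suppose that $\eps v=-v$. Then $\eps C'=\{t<f'\}$ for a concave $P_0$-section $f'$ on $D'_k$. Since $\chi$ occurs in $V'$, there is a linear form $w'\ne0$ with $w'\circ A_g=\chi(g)w'$ for $g\in P_0$. It does not vanish on cyclic vectors. So $|w'|$ is a $P_0$-weight, constant along the lineality space $L_k\ne0$ of $D'_k$. Let $\sigma_k$ be the deformation, as in Section \ref{ss:perturb}, of the section of Lemma \ref{l:section}. Every limit of the spaces $L_k$ lies in the lineality space of $D_0$, so $\sigma_k$ is strictly convex along $L_k$ for large $k$. By cocompactness, $f'-\sigma_k=O(|w'|)$. This function is thus bounded and strictly concave on a complete line, which is impossible.

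Hence $\eps v=v$ and $\eps C'=\{t>f'\}$ for a convex $P_0$-section $f'$. The mean of its translates by $P/P_0$ is a convex section for $P$ that is affine on no complete line. Its epigraph is an invariant proper cone with link $D'_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:forget}]
By Lemma \ref{l:nearby}, a sequence converging to $(\rho,v)$ in the stated space eventually lifts to a sequence in $\cL$ converging to the image of $(\rho,v,C)$. Now apply Theorem \ref{t:main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nice}]
Let $D$ be a link, and let $P$ be torsion-free of finite index in the end group. The action $A$ of $P$ on $V'$, rescaled to have determinant $\pm1$, is discrete and faithful. So is $A^{ss}$, by Chuckrow's theorem.

Suppose that $P$ does not act properly on $\SI(D/L)$. Then there are distinct $g_j\in P$ with scalar multiples $\gamma_j\in\tP$ that move a given point a bounded $d_D$-distance. By Theorem \ref{t:eig}, for each $b\in P$ the eigenvalues of $A(g_jb)$ are bounded. By \eqref{e:trace}, $A^{ss}(g_j)$ is bounded, a contradiction. So the action is proper, and $L=0$ by Lemma \ref{l:dim}(a). The statement about $\cF$ now follows from Theorems \ref{t:main}(i) and \ref{t:forget}(i).

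The set of holonomies is closed, because the spheres $\SI(V_i)$ are compact. A group that acts properly and cocompactly on a properly convex domain, and has no infinite nilpotent normal subgroup, is irreducible \cite[Corollary 2.13]{Ben}. So $P_i$ acts irreducibly on $V_i/\bR v_i$, and $\bR v_i$ is its only invariant line in $V_i$. For a nearby representation, any invariant line is therefore close to $\bR v_i$. These lines give a nearby point of $\cF$, and openness follows.
\end{proof}

\subsection{Examples and a remaining question}

\begin{example}
Let $\Gamma$ be a lattice of $\mathbb Q$-rank one in $\SL(3,\bR)$, acting on the cone of positive definite symmetric matrices. Here $n=5$. Up to finite index and conjugacy, each end group is a cocompact lattice in the group of upper triangular matrices with diagonal $(\lambda,\lambda^{-2},\lambda)$, $\lambda>0$. This group acts simply transitively on $\SI(D)$, where $D$ is the link at $v=\operatorname{diag}(1,0,0)$. The lineality space of $D$ has dimension two. So the ends are radial and NPNC, and their groups are not virtually nilpotent. Although these particular structures are rigid, they show that orbifolds satisfying Hypothesis \ref{hyp} can have radial ends that are neither lens-shaped nor generalized cusps. For word-hyperbolic end groups at which the lens condition fails, see Bobb--Farre \cite{BF}.
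\end{example}

\begin{example}
Condition (NN) cannot be removed from Theorem \ref{t:main}(i). Start from a radial triple for a group $\Gamma'$, with a cone $C'\subset\bR^n$ and ends of type $\cR$. Let $\Gamma'\times\bZ$ act on $C'\times\bR_+$, with the generator of $\bZ$ acting by $\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{-n})$. For $\lambda>1$ the ends are radial and (IE) holds. As $\lambda\to1$, the framed representations converge to one that is not faithful.
\end{example}

\begin{remark}
Closedness holds in $\cF$ for all ends, and openness holds in $\cL$ for all ends. We do not know whether the conclusion of Theorem \ref{t:forget}(ii) holds for all ends, that is, whether the links can always be omitted from the data. The undecided case is an end whose link is not proper and whose group is not virtually abelian.
\end{remark}

\end{document}
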